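\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\htt}{ht}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\begin{document}
\setcounter{section}{-1}

\title[Kac--Wakimoto formula in indefinite type]{Denominator identity and Kac--Wakimoto formula for Lie superalgebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

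\begin{abstract}
We prove a character formula and a denominator identity for the contragredient Lie superalgebras obtained from an arbitrary symmetrizable Kac--Moody algebra by splitting simple roots into pairs of isotropic roots. This extends the Kac--Wakimoto formula from finite and affine type to indefinite type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a complex symmetrizable contragredient Lie superalgebra with a finite set of simple roots $\Pi$, and let $L(\Lambda)$ be the irreducible module of highest weight $\Lambda$. Choose $\rho$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi$, and set
$$R:=\frac{\prod_{\eta\in\Delta_+\text{ even}}(1-e^{-\eta})^{\dim\fg_\eta}}
{\prod_{\eta\in\Delta_+\text{ odd}}(1+e^{-\eta})^{\dim\fg_\eta}}.$$
In the presence of isotropic roots, Kac and Wakimoto~\cite{KW1},\cite{KW2} proposed the following substitute for the Weyl--Kac formula:
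\begin{equation}\label{KW}
Re^{\rho}\ch L(\Lambda)=\sum_{w\in W}\sgn(w)\,
w\Bigl(\frac{e^{\Lambda+\rho}}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).
\end{equation}
Here $S$ is a set of pairwise orthogonal isotropic simple roots which are orthogonal to $\Lambda+\rho$, and $W$ is a suitable reflection group.

For $\Lambda=0$ this is the denominator identity. It is known for finite-dimensional $\fg$ and for affine $\fg$ with non-zero dual Coxeter number, see~\cite{KW1},\cite{G1},\cite{G2},\cite{Re}. Gorelik and Reif~\cite{GR} treated the non-twisted affine case with zero dual Coxeter number, where a correction factor appears. Gorelik and Kac~\cite{GK} proved~(\ref{KW}) for large classes of modules in finite and affine type.

The Weyl--Kac formula holds in every symmetrizable type, but much less is known about~(\ref{KW}) in indefinite type. The formula of Borcherds and Ray~\cite{B},\cite{Ra} requires $(\alpha,\tilde\alpha)\le 0$ for all distinct simple roots, which already excludes the affinization of $\fsl(2|1)$. The super duality of Cheng, Kwon and Wang~\cite{CKW} gives many characters for diagrams with an isotropic vertex carrying a tail of type $A$, provided that making this vertex even produces a Kac--Moody diagram. As they point out, this fails for the affine superalgebras. In this paper we treat a class which contains the affinizations of $\fsl(m|n)$ together with super analogues of every symmetrizable Kac--Moody algebra.

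\subsection{}\label{defn}
Suppose that $\Pi=\Pi_0\coprod\Pi_1$, where $\Pi_0$ consists of even roots and $\Pi_1=\{\beta_i,\beta_i'\}_{i\in I}$ consists of \emph{pairs} of odd roots. We call $\Pi$ a \emph{split base} if there are positive numbers $d_\alpha$ $(\alpha\in\Pi)$, with $d_{\beta_i}=d_{\beta'_i}=:d_i$, such that
\begin{equation}\label{split}
\begin{array}{ll}
(\alpha,\alpha)=2d_\alpha &\text{for }\alpha\in\Pi_0,\\
(\beta_i,\beta_i)=(\beta_i',\beta_i')=0,\quad(\beta_i,\beta_i')=d_i&\text{for }i\in I,\\
(\alpha,\tilde\alpha)\in d_\alpha\ZZ_{\le0}&\text{for all other }\alpha,\tilde\alpha\in\Pi.
\end{array}
\end{equation}
Thus the Cartan matrix is a symmetrizable integer matrix whose diagonal blocks are the matrices $(2)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $\fsl(2)$ and $\fsl(2|1)$, and whose other entries are non-positive. Set
$$\alpha_i:=\beta_i+\beta_i',\qquad d_{\alpha_i}:=d_i,\qquad
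\Pi^\sharp:=\Pi_0\cup\{\alpha_i\}_{i\in I}.$$
Then $\Pi^\sharp$ is the set of simple roots of a symmetrizable Kac--Moody algebra. We denote its Weyl group by $W$.

Conversely, take any symmetrizable Dynkin diagram, split any set of its vertices into pairs, and attach each edge at a split vertex to either member of the pair. The result is a split base. For example, split $n\le m$ vertices of the cycle $A^{(1)}_{m-1}$ and attach the two edges at each split vertex to different members. This gives the affinization of $\fsl(m|n)$, or of $\fpsl(n|n)$ if $m=n$. Attaching one more even vertex gives its over-extension.

If integrability conditions are imposed on all bases obtained by odd reflections, then no indecomposable symmetrizable examples of indefinite type have an isotropic simple root~\cite{HS},\cite{H}. We require integrability only along roots of positive square length, as one does for modules over affine superalgebras.

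\subsection{}\label{results}
From now on $\Pi$ is a split base. We call $\Lambda$ \emph{dominant integral} if $(\Lambda,\alpha)\in\RR_{\ge0}$ for $\alpha\in\Pi$ and $(\Lambda,\alpha)\in d_\alpha\ZZ$ for $\alpha\in\Pi^\sharp$. Fix such a weight and set
$$\lambda:=\Lambda+\rho,\qquad J:=\{\beta\in\Pi\,|\,(\lambda,\beta)=0\}\subset\Pi_1 .$$
Let $\Pi^\sharp_J$ be the set of $\alpha_i$ with $\beta_i,\beta_i'\in J$. The corresponding reflections generate the stabilizer $W_J$ of $\lambda$. Let $W^J$ be the set of shortest representatives of $W/W_J$, and let $R_J$ be the product of those factors of $R$ for which $\eta\in\ZZ J$.

\begin{theorem}\label{thm1}
For every split base and every dominant integral weight $\Lambda$ one has
\begin{equation}\label{main}
Re^\rho\ch L(\Lambda)=\sum_{w\in W^J}\sgn(w)\,w(e^{\lambda}R_J).
\end{equation}
\end{theorem}

Thus all these characters are determined by the denominators $R_J$ of subalgebras with zero Weyl vector. If $\lambda$ is $W$-regular, then $R_J$ is an explicit rational function, see Section~\ref{regular}.

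We call a subset $S\subset J$ \emph{admissible} if
\begin{itemize}
\item[(S1)] the elements of $S$ are pairwise orthogonal;
\item[(S2)] each element of $J\setminus S$ forms a pair with an element of $S$;
\item[(S3)] some $\sigma\in\RR_{\ge0}S$ satisfies $(\sigma,\alpha)>0$ for all $\alpha\in\Pi^\sharp_J$.
\end{itemize}
If $W_J$ is finite, then (S3) follows from (S1) and (S2), see Section~\ref{S3}.

\begin{theorem}\label{thm2}
If the components of $\Pi^\sharp_J$ are of finite or affine type and $S$ is admissible, then the Kac--Wakimoto formula~{\rm(\ref{KW})} holds.
\end{theorem}

Neither theorem restricts the type of $\Pi^\sharp$. For $\Lambda=0$ we obtain the following denominator identity.

\begin{corollary}
Assume that the components of $\{\alpha_i\}_{i\in I}$ are of finite or affine type, and that no component of $\Pi_1$ is the base of affine $\fpsl(n|n)$ described in Section~{\rm\ref{defn}}. Then $\Pi_1$ contains an admissible set $S$, and
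$$Re^\rho=\sum_{w\in W}\sgn(w)\,w\Bigl(\frac{e^\rho}{\prod_{\beta\in S}(1+e^{-\beta})}\Bigr).$$
\end{corollary}

For the excluded components, the corresponding factor of $R_J$ in~(\ref{main}) is given by the identity of~\cite{GR}. So, among the affine diagrams with all vertices split, only the cycle of $\fpsl(n|n)$ needs a correction factor. For instance, no splitting of $E_8^{(1)}$ needs one, even when $\rho=0$.

We do not obtain a closed form for $R_J$ when $\Pi^\sharp_J$ itself is of indefinite type. The integrality in~(\ref{split}) is used in an essential way, and we do not cover the affinizations of $D(n+1|n)$ and $D(2,1,a)$.

\subsection{}
As in~\cite{G2} and~\cite{GR}, we combine the Casimir operator with anti-invariance and examine a maximal term. In finite and affine type this argument relies on the semidefiniteness of the form on $\Pi^\sharp$ and on an explicit list of roots. We have neither. The key point is Proposition~\ref{cone}: the roots which are not real lie in a convex cone on which the form is non-positive. To prove it we realize $\fg$ as a subquotient of superalgebras in which each pair is lengthened to a chain of type $\fsl(n+2|1)$.

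Lengthening a chain in a Dynkin diagram is the idea behind the stabilization results of Kleber and Viswanath~\cite{KV} and the Kac--Moody algebras in Deligne's category of Pakharev~\cite{P} and Motorin~\cite{M}. We do not use their results. Our cone is modelled on the imaginary cone of~\cite{K2}, Chapter 5, and the idea of comparing expansions on the two sides of an isotropic root is taken from~\cite{GK}.

\section{Preliminary}

\subsection{Notation}\label{notation}
The series $e^{-\Lambda}\ch L(\Lambda)$ depends only on the numbers $(\Lambda,\alpha)$, $\alpha\in\Pi$. We may therefore assume that $\Pi,\rho,\Lambda$ lie in a real form $V$ of $\fh^*$ on which $(-,-)$ is real and non-degenerate. The set $\Pi$ is linearly independent. Set $Q^+:=\ZZ_{\ge0}\Pi$, and write $\mu\le\nu$ if $\nu-\mu\in Q^+$. For $\gamma=\sum_{\alpha\in\Pi} k_\alpha\alpha$ put
$$\htt\gamma:=\sum_\alpha k_\alpha,\qquad c_i(\gamma):=k_{\beta_i}-k_{\beta_i'}.$$
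We extend $\htt$ to a linear function on $V$. The functions $c_i$ are $W$-invariant, and an element of $\RR_{\ge0}\Pi$ lies in $\RR_{\ge0}\Pi^\sharp$ if and only if all $c_i$ vanish on it.

We use the following standard facts; the proofs in~\cite{K2}, Chapters 1, 2 and 9, apply to superalgebras. The roots in the span of a subset of $\Pi$ are those of the contragredient algebra of this subset, and each root has connected support. The algebra $\fg$ has a non-degenerate invariant form and a Casimir operator. By the latter, the support of
$$\cN:=Re^\rho\ch L(\Lambda)$$
lies in $\lambda-Q^+$ and in the quadric
\begin{equation}\label{quadric}
\{\mu\,|\,(\mu,\mu)=(\lambda,\lambda)\}.
\end{equation}
If $\eta,\tilde\eta$ are isotropic roots and $(\eta,\tilde\eta)\ne0$, then $\eta+\tilde\eta$ or $\eta-\tilde\eta$ is a root. Indeed, a bracket of elements of $\fg_{\tilde\eta}$ and $\fg_{-\tilde\eta}$ acts on $\fg_\eta$ by the scalar $(\eta,\tilde\eta)$.

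Since $(\Lambda,\beta)=0$ for $\beta\in J$, the only weight of $L(\Lambda)$ in $\Lambda-\ZZ_{\ge0}J$ is $\Lambda$. Hence
\begin{equation}\label{levi}
\text{the part of $\cN$ supported in $\lambda-\ZZ_{\ge0}J$ equals $e^\lambda R_J$.}
\end{equation}

\subsection{The Weyl group}
We call $\mu$ \emph{$W$-dominant} if $(\mu,\alpha)\ge0$ for all $\alpha\in\Pi^\sharp$. In this case $\mu-w\mu\in\RR_{\ge0}\Pi^\sharp$ for $w\in W$. The weight $\lambda$ is non-negative on all of $\Pi$, and $(\lambda,\lambda-w\lambda)\ge0$, with equality only for $w\in W_J$.

\begin{lemma}\label{integr}
The root multiplicities of $\fg$ and the character $\ch L(\Lambda)$ are $W$-invariant.
\end{lemma}
\begin{proof}
For reflections in $\Pi_0$ this is standard. Let $\fs\cong\fsl(2|1)$ be the subalgebra attached to $\beta_i,\beta_i'$. Let $\nu$ be non-negative on both roots, with $(\nu,\alpha_i)\in d_i\ZZ$. The irreducible $\fs$-module of highest weight $\nu$ is finite-dimensional. Indeed, for the base $\{-\beta_i,\alpha_i\}$ its highest weight is $\nu$ if $(\nu,\beta_i)=0$ and $\nu-\beta_i$ otherwise, and in both cases this weight is dominant integral for $\alpha_i$.

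The highest weight vector of $L(\Lambda)$ generates a highest weight $\fs$-module with a non-degenerate contravariant form, hence an irreducible one. The same is true for $\fg_{-\alpha}$, where $\alpha\in\Pi\setminus\{\beta_i,\beta_i'\}$. By~(\ref{split}) all these modules are finite-dimensional, and so are the dual modules generated by the $\fg_\alpha$. Therefore $\fs$ acts locally finitely on $\fg$ and on $L(\Lambda)$.
\end{proof}

The reflection $s_{\alpha_i}$ sends $\alpha_i,\beta_i,\beta_i'$ to $-\alpha_i,-\beta_i',-\beta_i$, permutes the other positive roots, and fixes $\rho$. For $\alpha\in\Pi_0$ the reflection $s_\alpha$ permutes $\Delta_+\setminus\{\alpha\}$ and sends $\rho$ to $\rho-\alpha$. Acting factor by factor, we get
\begin{equation}\label{anti}
w(Re^\rho)=\sgn(w)Re^\rho\ \ (w\in W),\qquad
w(e^\lambda R_J)=\sgn(w)e^\lambda R_J\ \ (w\in W_J).
\end{equation}

\subsection{Formal series}
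For a linear function $h$ on $V$ let $\cR_h$ be the algebra of formal sums $\sum a_\mu e^\mu$ whose support meets each half-space $h\ge M$ in a finite set. In $\cR_h$ the fraction $(1+e^{-\eta})^{-1}$ is expanded as $1-e^{-\eta}+\dots$ if $h(\eta)>0$, and as $e^\eta-e^{2\eta}+\dots$ if $h(\eta)<0$. Unless stated otherwise we expand in $\cR:=\cR_{\htt}$. If $Y$ is the product of an exponential and some of the factors of $R$, then $wY$ is obtained by applying $w$ to each factor and then expanding. This is the convention in~(\ref{KW}) and~(\ref{main}).

Set $D_\alpha:=1$ for $\alpha\in\Pi_0$, and
$$D_{\alpha_i}:=(e^{\beta_i/2}+e^{-\beta_i/2})(e^{\beta_i'/2}+e^{-\beta_i'/2}).$$
We call a series $X$ supported in $\lambda-Q^+$ \emph{skew} if $s_\alpha(D_\alpha X)=-D_\alpha X$ for all $\alpha\in\Pi^\sharp$, where $s_\alpha$ acts term by term.

\begin{lemma}\label{skew}
{\rm(i)} The support of a non-zero skew series contains a $W$-dominant weight.

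{\rm(ii)} For $Y$ as above, $w\in W$ and $\alpha\in\Pi^\sharp$, the termwise action of $s_\alpha$ sends $D_\alpha\cdot wY$ to $D_\alpha\cdot(s_\alpha w)Y$. In particular, $\cN$ is skew.
\end{lemma}
\begin{proof}
(i) Let $\mu$ be maximal in $\supp X$, and let $e^\nu$ be the highest term of $D_\alpha$, so that $\nu=0$ or $\alpha/2$. Then $\mu+\nu$ is maximal in the support of the anti-invariant series $D_\alpha X$, so $(\mu+\nu,\alpha)>0$. Since $(\nu,\alpha)\le d_\alpha$ and $(\mu,\alpha)\in d_\alpha\ZZ$, we get $(\mu,\alpha)\ge0$.

(ii) The factors of $wY$ correspond to roots of which no two are opposite. For $\alpha=\alpha_i$, the denominators corresponding to $\pm\beta_i,\pm\beta_i'$ have multiplicity one and are cancelled by the invariant element $D_\alpha$. The sign of every other odd root is preserved by $s_\alpha$, so $s_\alpha$ commutes with the expansion of the remaining factors. The last assertion follows from~(\ref{anti}) and Lemma~\ref{integr}.
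\end{proof}

\section{Proof of Theorem~\ref{thm1}}
The proof consists of four steps.

1) In Section~\ref{step1} we construct a cone $C$ containing all positive roots except the real ones.

2) In Section~\ref{step2} we expand $\cN$ in the algebras $\cR_h$, where $h$ is positive on $C$, and compare the expansions.

3) In Section~\ref{step3} we deduce that all $W$-dominant weights in $\supp\cN$ lie in $\lambda-\ZZ_{\ge0}J$.

4) In Section~\ref{step4} we show that the two sides of~(\ref{main}) are skew series with the same $W$-dominant terms.

\subsection{Step 1}\label{step1}

\begin{proposition}\label{cone}
There is a closed convex $W$-invariant cone $C\subset\RR_{\ge0}\Pi$ with the following properties.
\begin{itemize}
\item[(a)] $(\gamma,\gamma)\le-\sum_i d_ic_i(\gamma)^2$ for all $\gamma\in C$.
\item[(b)] A positive root $\eta\notin C$ either lies in $W\Pi^\sharp$, or is odd and isotropic with $\sum_i|c_i(\eta)|=1$.
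\item[(c)] If $\eta_1,\eta_2,\ldots$ are distinct positive roots and $\eta_j/\htt\eta_j\to\gamma$, then $\gamma\in C$.
\end{itemize}
\end{proposition}

The positive roots outside $C$, and their negatives, will be called \emph{real}. The proof occupies the rest of this subsection.

\subsubsection{The cone}
For $n\ge2$ let $E_n$ be the direct sum of $\RR\Pi$ and the space with basis $\eps_{ia}$, where $i\in I$ and $1\le a\le n$. Let $\pi:E_n\to\RR\Pi$ be the projection. Set $\htt\eps_{ia}:=0$ and $c_j(\eps_{ia}):=\delta_{ij}$. Define a symmetric form on $E_n$ by
$$\langle\gamma,\tilde\gamma\rangle:=(\gamma,\tilde\gamma)+\sum_id_ic_i(\gamma)c_i(\tilde\gamma),\qquad
\langle\gamma,\eps_{ia}\rangle:=0,\qquad
\langle\eps_{ia},\eps_{jb}\rangle:=d_i\delta_{ij}\delta_{ab},$$
where $\gamma,\tilde\gamma\in\RR\Pi$. We extend $(-,-)$ to $E_n$ by $(x,y):=\langle x,y\rangle-\sum_id_ic_i(x)c_i(y)$. Put
$$\Sigma_n:=\Pi_0\cup\{\beta_i-\eps_{ia},\ \beta_i'+\eps_{ia}\,|\,i\in I,\ 1\le a\le n\}.$$
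All $c_i$ vanish on $\Sigma_n$, so the reflection in $\zeta\in\Sigma_n$ is the same for both forms. Its square length is $\langle\zeta,\zeta\rangle=2d_\zeta$, where $d_\zeta:=d_{\pi(\zeta)}$.

Let $\Gamma_n$ be the group generated by these reflections. It preserves $\langle-,-\rangle$ and the functions $c_i$. It contains $W$, because $\beta_i-\eps_{i1}$ and $\beta_i'+\eps_{i1}$ are the simple roots of a system of type $A_2$ with highest root $\alpha_i$. Set
$$\Omega_n:=\RR_{\ge0}(\Sigma_n\cup\Pi_1),\qquad
C:=\{\gamma\in\RR\Pi\,|\,\Gamma_n\gamma\subset\Omega_n\text{ for all }n\ge2\}.$$
This is a closed convex $W$-invariant cone in $\RR_{\ge0}\Pi$.

\subsubsection{Proof of {\rm(a)}}
We have to show that $\langle\gamma,\gamma\rangle\le0$ for $\gamma\in C$. The height is non-negative on $\bigcup_n\Gamma_n\gamma$. Fix $t>0$ and choose $x$ in this set whose height is within $t$ of the infimum. Since $\htt(s_\zeta x)=\htt x-\langle x,\zeta\rangle/d_\zeta$, we have $\langle x,\zeta\rangle\le td$ for all $\zeta\in\bigcup_n\Sigma_n$, where $d:=\max d_\alpha$. Taking $a$ so large that $\eps_{ia}$ does not occur in $x$, we get the same bound for $\langle x,\beta_i\rangle$ and $\langle x,\beta_i'\rangle$.

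Now $x\in\Omega_n$ for some $n$, and all generators of $\Omega_n$ have height one. Hence
$$\langle\gamma,\gamma\rangle=\langle x,x\rangle\le td\,\htt x\le td(\htt\gamma+t).$$
Letting $t\to0$ we obtain (a).

\subsubsection{A larger superalgebra}
Let $\Pi^{(n)}$ be the basis of $E_n$ consisting of $\Pi_0$ and of the chains
$$\beta_i,\quad-\eps_{i1},\quad\eps_{i1}-\eps_{i2},\ \ldots,\ \eps_{i,n-1}-\eps_{in},\quad\beta_i'+\eps_{in}\qquad(i\in I).$$
We declare the first two elements of each chain odd and the others even. With respect to $(-,-)$, each chain is a base of $\fsl(n+2|1)$, and $(\beta_i,-\eps_{i1})=d_i$. The two ends of a chain have the same products with the elements outside this chain as $\beta_i$ and $\beta_i'$ have in $\Pi$. The interior elements are orthogonal to everything outside their chain. Thus $\Pi^{(n)}$ is a split base, with pairs $\{\beta_i,-\eps_{i1}\}$.

Let $\fg^{(n)}$ be the corresponding contragredient superalgebra. Its Weyl group contains the reflections in $\Pi_0$ and in $\beta_i-\eps_{i1}$, $\eps_{ia}-\eps_{i,a+1}$, $\beta_i'+\eps_{in}$, and therefore contains $\Gamma_n$. By Lemma~\ref{integr}, the set of roots of $\fg^{(n)}$ is $\Gamma_n$-invariant. It has three further properties.

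First, a root $x$ for which $\pi(x)$ is a positive multiple of an element of $\Pi$ lies in $\Sigma_n\cup\Pi_1$. Indeed, its support is connected, so either $x\in\Pi_0$, or $x$ is a root of one chain involving exactly one of its ends. The latter roots are $\beta_i$, $\beta_i-\eps_{ia}$, $\beta_i'$, $\beta_i'+\eps_{ia}$.

Second, every positive root $x$ with $\pi(x)\ne0$ lies in $\Omega_n$. Indeed, $\htt$ defines a $\ZZ$-grading of $\fg^{(n)}$ in which the Chevalley generators have degrees $0,\pm1$. The positive part is then generated by the component of degree one, whose roots lie in $\Sigma_n\cup\Pi_1$.

Third, every root of $\fg$ is a root of $\fg^{(n)}$. Indeed, the elements of $\Pi$ are roots of $\fg^{(n)}$ with the same parities and products as in $\fg$. The difference of two of them is not a root, since its projection has coordinates of both signs. So suitably normalized root vectors satisfy the Chevalley relations of $\fg$. Since $\fg$ is the smallest algebra with these relations, its root spaces are subquotients of those of $\fg^{(n)}$.

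\subsubsection{Proof of {\rm(b)} and {\rm(c)}}
Let $\eta\in\Delta_+$ and $w=s_{\zeta_r}\cdots s_{\zeta_1}$, where $\zeta_j\in\Sigma_n$. Put $x_j:=s_{\zeta_j}\cdots s_{\zeta_1}\eta$; these are roots of $\fg^{(n)}$. We claim that
\begin{equation}\label{dich}
w\eta\in\Omega_n\quad\text{or}\quad x_j\in\Sigma_n\cup\Pi_1\text{ for some }0\le j<r.
\end{equation}
Suppose that $x_j$ is positive, $\pi(x_j)\ne0$ and $x_j\notin\Sigma_n\cup\Pi_1$. Then $\pi(x_j)$ has at least two positive coordinates, and the next reflection changes at most one of them. So $x_{j+1}$ is positive and $\pi(x_{j+1})\ne0$. This proves~(\ref{dich}) by induction.

For a fixed word, the second alternative in~(\ref{dich}) holds for only finitely many $\eta$. Since $\Omega_n$ is closed, this gives (c).

If $\eta\notin C$, then by~(\ref{dich}) it is $\Gamma_n$-conjugate to an element of $\Sigma_n\cup\Pi_1$ for some $n$. If this element lies in $\Pi_1$, then $\sum|c_i(\eta)|=1$ and $(\eta,\eta)=0$, and $\eta$ is odd. Otherwise $\eta\in\RR_{\ge0}\Pi^\sharp$ and $(\eta,\eta)>0$, so $(\eta,\alpha)>0$ for some $\alpha\in\Pi^\sharp$. Either $\eta=\alpha$, or $s_\alpha\eta$ is a positive root of smaller height with the same two properties. By induction $\eta\in W\Pi^\sharp$. This completes the proof of Proposition~\ref{cone}.\qed

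\subsection{Step 2}\label{step2}
Let $T$ be the set of linear functions on $V$ which are positive on $C\setminus\{0\}$. It is convex, open and $W$-invariant, and it contains $\htt$. By Proposition~\ref{cone}(c), for $h\in T$ there is $t>0$ such that $h(\eta)\ge t\htt\eta$ for all but finitely many $\eta\in\Delta_+$, uniformly in a neighbourhood of $h$. Hence the \emph{walls} $h(\eta)=0$, for real $\eta\in\Delta_+$, are locally finite in $T$. By (b), distinct positive real roots give distinct walls.

We call $h\in T$ \emph{generic} if it lies on no wall. A generic $h$ is negative on only finitely many positive roots, so it is $W$-conjugate to a function which is positive on $\Pi^\sharp$.

Let $h$ be generic and positive on $\Pi^\sharp$. Then $h$ is positive on all even positive roots. Let $\theta$ be the sum, with multiplicities, of the positive roots on which $h$ is negative; all of them are odd. By the PBW theorem, $\ch L(\Lambda)$ lies in $\cR_h$, and $h\le h(\Lambda)-h(\theta)$ on its support. On the support of the expansion of $R$ in $\cR_h$ one has $h\le h(\theta)$.

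By $W$-invariance, $\ch L(\Lambda)\in\cR_h$ for every generic $h$. Let $\cN_h$ be the expansion of $Re^\rho\ch L(\Lambda)$ in $\cR_h$, so that $\cN_{\htt}=\cN$.

\begin{lemma}\label{walls}
Let $h,h'\in T$ be generic.
\begin{itemize}
\item[(i)] $\cN_{wh}=\sgn(w)\,w\cN_h$ for $w\in W$, where $w$ acts term by term.
\item[(ii)] If $\mu\in\supp\cN_h$, then $h(\mu)\le h(w\lambda)$ for some $w\in W$.
\item[(iii)] Suppose that $h,h'$ are separated only by the wall of $\eta$. Then the coefficients of $e^\mu$ in $\cN_h$ and $\cN_{h'}$ are equal, unless $\eta$ is odd and $(\mu,\eta)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from~(\ref{anti}). By (i), it is enough to prove (ii) for $h$ positive on $\Pi^\sharp$. In this case the two bounds above give $h(\mu)\le h(\lambda)$.

For (iii), assume first that $\cN_h$ is supported in the quadric~(\ref{quadric}). All factors of $R$, except possibly that of $\eta$, have the same expansion for $h$ and $h'$. If $\eta$ is even, then $\cN_h=\cN_{h'}$. If $\eta$ is odd of multiplicity $m$, then
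$$(1+e^{-\eta})^m(\cN_h-\cN_{h'})=0 .$$
So along a line $\mu+\ZZ\eta$ the coefficients of $\cN_h-\cN_{h'}$ are, up to sign, the values of a polynomial.

Suppose that this polynomial is non-zero. The series $\cN_{h'}$ vanishes on a half of the line, so $\supp\cN_h$ contains infinitely many points of the line. Therefore the whole line lies in the quadric, and $(\mu,\eta)=0$. This proves (iii) for $h,h'$, and shows that $\cN_{h'}$ is also supported in the quadric. Every generic function can be reached from $\htt$ by crossing finitely many walls one at a time, so our assumption holds for all $h$.
\end{proof}

\subsection{Step 3}\label{step3}

\begin{proposition}\label{dominant}
Let $\mu\in\supp\cN$.
\begin{itemize}
\item[(i)] If $(\mu,\alpha_i)=0$, then $(\mu,\beta_i)=(\mu,\beta_i')=0$.
\item[(ii)] If $\mu$ is $W$-dominant, then $\lambda-\mu\in\ZZ_{\ge0}J$.
\end{itemize}
\end{proposition}

We prove this in the rest of the subsection. Let $B$ be the set of positive odd real roots orthogonal to $\mu$, and let $K$ be the convex cone spanned by $C$ and $B$. By Proposition~\ref{cone}(c), the vectors of height one in $C$ and the vectors $\eta/\htt\eta$, $\eta\in B$, together form a compact set. Hence $K$ is closed, each of its elements is a sum of vectors on extremal rays, and each extremal ray either lies in $C$ or is spanned by an element of $B$.

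Let $U\subset T$ be the set of functions positive on $K\setminus\{0\}$. It is convex and open, it contains $\htt$, and it meets no wall of a root in $B$. By Lemma~\ref{walls}(iii),
\begin{equation}\label{const}
\text{$e^\mu$ has the same non-zero coefficient in $\cN_h$ for all generic $h\in U$.}
\end{equation}
Note that the sum of a function which is non-negative on $K$ and a function which is positive on $\Pi$ lies in $U$.

\subsubsection{}\label{even}
\emph{Every positive even real root $\tau$ orthogonal to $\mu$ lies in $K$.}
Otherwise some function in $U$ is negative on $\tau$, so $U$ meets the wall of $\tau$. Then $U$ contains a generic $h$ together with $s_\tau h$. Since $s_\tau\mu=\mu$, Lemma~\ref{walls}(i) contradicts~(\ref{const}).

Apply this to $\tau=\alpha_i$. By Proposition~\ref{cone}(a), the cone $C$ contains no non-zero combination of $\beta_i$ and $\beta_i'$. Since $K\subset\RR_{\ge0}\Pi$, the inclusion $\alpha_i\in K$ forces $\beta_i,\beta_i'\in B$. This proves (i).

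\subsubsection{}
Let $P$ be the closed convex hull of $W\lambda$. We claim that $\mu\in P-K$.

The set $P-K$ is convex. It is closed, because $\lambda-P$ and $K$ are closed subsets of $\RR_{\ge0}\Pi$. If $\mu\notin P-K$, there is a function $h$ which is non-negative on $K$ and satisfies $h(\mu)>\sup h(P)$. Add to $h$ a small function $h_1$ which is positive on $\Pi$. Since $\sup h_1(P)=h_1(\lambda)$, the inequality persists, and we can arrange that $h+h_1$ is a generic element of $U$. By Lemma~\ref{walls}(ii), this contradicts~(\ref{const}).

\subsubsection{}
Write $\mu=\nu-\kappa$ with $\nu\in P$ and $\kappa\in K$. Among the elements $\gamma_0\in C$ with $\kappa-\gamma_0\in K$, which form a compact set, choose one of maximal height. Decompose $\xi:=\kappa-\gamma_0$ along extremal rays of $K$. By maximality, none of these rays lies in $C$. So $\xi=\sum n_\eta\eta$, where $n_\eta>0$ and the roots $\eta\in B$ span extremal rays.

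Suppose that two roots in this sum satisfy $(\eta,\tilde\eta)<0$. By Section~\ref{notation}, one of $\eta\pm\tilde\eta$ is a root. If $\eta+\tilde\eta$ is a root, it has negative square length and so lies in $C$. This contradicts the maximality of $\gamma_0$. If $\eta-\tilde\eta$ is a root, which we may take to be positive, then it has positive square length. It is thus an even real root orthogonal to $\mu$, and it lies in $K$ by~\ref{even}. This contradicts the extremality of $\eta$. Therefore
$$\mu+\xi=\nu-\gamma_0,\qquad(\xi,\xi)\ge0,\qquad(\mu,\xi)=0 .$$

\subsubsection{}
For $w,w'\in W$ one has $(w\lambda,w'\lambda)\le(\lambda,\lambda)$. Also $(w\lambda,\gamma_0)=(\lambda,w^{-1}\gamma_0)\ge0$, because $C$ is $W$-invariant. Hence $(\nu,\nu)\le(\lambda,\lambda)$ and $(\nu,\gamma_0)\ge0$. Using~(\ref{quadric}) we get
$$(\lambda,\lambda)\le(\mu+\xi,\mu+\xi)
=(\nu,\nu)-2(\nu,\gamma_0)+(\gamma_0,\gamma_0)\le(\lambda,\lambda)+(\gamma_0,\gamma_0).$$
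By Proposition~\ref{cone}(a), all $c_i(\gamma_0)$ vanish, that is $\gamma_0\in\RR_{\ge0}\Pi^\sharp$. We also have $\lambda-\nu\in\RR_{\ge0}\Pi^\sharp$. So if $\mu$ is $W$-dominant, then
$$(\lambda,\lambda)=(\mu,\mu+\xi)=(\mu,\nu)-(\mu,\gamma_0)\le(\mu,\lambda).$$
Thus $(\lambda,\lambda-\mu)\le0$. Since $\lambda-\mu\in Q^+$ and $\lambda$ is non-negative on $\Pi$, this proves (ii).\qed

\subsection{Step 4}\label{step4}
Let $F$ be the right-hand side of~(\ref{main}). Take $w\in W^J$ and a positive root $\eta\in\ZZ J$. If $\eta\in C$, then $w\eta$ is positive. The same holds if $\eta$ is even and real, since it then lies in $W_J\Pi_J^\sharp$. So $w\eta$ can be negative only for odd $\eta$, and the expansion of such a factor only lowers the weights. Therefore every $\mu\in\supp w(e^\lambda R_J)$ satisfies
\begin{equation}\label{term}
\mu\le w\lambda,\qquad(\mu,w\lambda)=(\lambda,\lambda),
\end{equation}
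the equality holding because $\mu\in w(\lambda+\ZZ J)$. The weights $w\lambda$, $w\in W^J$, are distinct elements of $\lambda-Q^+$, so $F$ is well defined. By~(\ref{anti}) each summand depends only on the coset $wW_J$. Hence $F$ is skew by Lemma~\ref{skew}(ii).

We observe that
\begin{equation}\label{obs}
\text{if a $W$-dominant weight $\mu$ satisfies~(\ref{term}), then $w\in W_J$.}
\end{equation}
Indeed, $(\mu,\lambda)\ge(\mu,w\lambda)=(\lambda,\lambda)$, so
$$(\lambda,\lambda-w\lambda)+(\lambda,w\lambda-\mu)\le0,$$
and both summands are non-negative.

By~(\ref{obs}), the $W$-dominant terms of $F$ are those of $e^\lambda R_J$. By Proposition~\ref{dominant}(ii) and~(\ref{levi}), the same is true for $\cN$. So $\cN-F$ is a skew series without $W$-dominant terms, and it vanishes by Lemma~\ref{skew}(i). This proves Theorem~\ref{thm1}.\qed

\section{Other forms of the formula}

\subsection{Regular weights}\label{regular}
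Suppose that $J$ contains no pair, that is $W_J=\{1\}$. By~(\ref{quadric}) and~(\ref{levi}), the series $R_J$ involves only exponents $-\gamma$ with $(\gamma,\gamma)=0$. All products of elements of $J$ are non-positive, so the support of such a $\gamma$ is a pairwise orthogonal set $S$. The only positive roots in $\ZZ S$ are the elements of $S$. Theorem~\ref{thm1} therefore becomes
$$Re^\rho\ch L(\Lambda)=\sum_{w\in W}\sgn(w)\,
w\Bigl(e^\lambda\sum_{S}\prod_{\beta\in S}\frac{-e^{-\beta}}{1+e^{-\beta}}\Bigr),$$
where $S$ runs over the pairwise orthogonal subsets of $J$.

\subsection{Proof of Theorem~\ref{thm2}}
We name the members of each pair contained in $J$ so that $\beta_i\in S$ and $\beta_i'\notin S$. Fix $\sigma=\sum_{\beta\in S}m_\beta\beta$ as in (S3). Put $Y:=e^\lambda\prod_{\beta\in S}(1+e^{-\beta})^{-1}$ and $F_S:=\sum_{w\in W}\sgn(w)\,wY$.

\subsubsection{Convergence}
The highest weight in $\supp wY$ is
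$$\mu_w:=w\lambda+\sum_{\beta\in S,\ w\beta<0}w\beta .$$
Rescale $\sigma$ so that all $m_\beta\le1$ and $\lambda+\sigma$ is positive on $\Pi^\sharp$. Then the height of $\lambda+\sigma-w(\lambda+\sigma)$ tends to infinity with the length of $w$, and it is at most $\htt(\lambda-\mu_w)+\htt\sigma$. So $F_S$ is well defined. It is skew by Lemma~\ref{skew}(ii).

By Lemma~\ref{skew}(i), it remains to show that the $W$-dominant terms of $\cN$ and of $F_S$ are those of $Y$.

\subsubsection{Dominant terms of $\cN$}
Let $\mu=\lambda-\gamma\in\supp\cN$ be $W$-dominant. By Proposition~\ref{dominant}(ii), $\gamma=\sum_{\beta\in J}k_\beta\beta$, and $(\gamma,\gamma)=0$ by~(\ref{quadric}). Set
$$\tau:=\sum_{\alpha_i\in\Pi_J^\sharp}k_{\beta_i'}\alpha_i .$$
Then $\gamma-\tau\in\ZZ S$ is isotropic, so
$$(\tau,\tau)=2(\gamma,\tau)=-2(\mu,\tau)\le0 .$$
The form is positive semidefinite on the span of $\Pi^\sharp_J$, so $(\mu,\tau)=0$. Let $I'$ be the set of those $i$ for which $\alpha_i$ occurs in $\tau$. For $i\in I'$ we have $(\mu,\alpha_i)=0$, and hence $(\gamma,\beta_i)=0$ by Proposition~\ref{dominant}(i).

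Put $\sigma':=\sum_{i\in I'}m_{\beta_i}\beta_i$. The remaining elements of $S$ have non-positive products with $\tau$, so
$$0=(\gamma,\sigma')=(\tau,\sigma')\ge(\tau,\sigma).$$
By (S3) this forces $\tau=0$, that is $\gamma\in\ZZ_{\ge0}S$. By~(\ref{levi}), the part of $\cN$ supported in $\lambda-\ZZ_{\ge0}S$ is $Y$.

\subsubsection{Dominant terms of $F_S$}
Let $\mu=\lambda-\gamma\in\supp wY$ be $W$-dominant. We show that $w=1$. The weight $\mu$ satisfies~(\ref{term}), so $w\in W_J$ by~(\ref{obs}). Hence
$$\gamma=\sum_{\beta\in S}n_\beta\,w\beta,$$
where each summand lies in $Q^+$, and $n_\beta\ne0$ whenever $w\beta$ is negative.

Choose $\omega\in V$ which is orthogonal to $S$ and positive on $\Pi\setminus S$. It is then positive on $\Pi^\sharp$. We have $(\gamma,w\omega)=0$ and $\omega-w\omega\in\RR_{\ge0}\Pi^\sharp_J$. Since $\gamma$ is non-positive on $\Pi_J^\sharp$, it follows that $(\gamma,\omega)\le0$. So $\omega$ is orthogonal to each summand $n_\beta w\beta$, and consequently $(\omega,w\beta)\ge0$ for all $\beta\in S$. This gives $(\omega,\sigma-w\sigma)\le0$.

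If $w\ne1$, then by (S3) the vector $\sigma-w\sigma$ is a non-zero element of $\RR_{\ge0}\Pi^\sharp_J$, a contradiction. This proves Theorem~\ref{thm2}.\qed

\subsubsection{}\label{S3}
Suppose that (S1), (S2) hold and (S3) fails. By the theorem of the alternative for linear inequalities, there is a non-zero $\tau=\sum t_i\alpha_i\in\RR_{\ge0}\Pi_J^\sharp$ with $(\beta,\tau)\le0$ for all $\beta\in S$. Put $b:=\sum t_i\beta_i$. Then $(b,b)=0$, and $\tau-b=\sum t_i\beta_i'$ has non-positive square length. So $(\tau,\tau)\le2(b,\tau)\le0$. This is impossible if $W_J$ is finite, which justifies the remark in Section~\ref{results}.

\subsection{Proof of the Corollary}
For $\Lambda=0$ one has $J=\Pi_1$. It is enough to order the pairs and to choose in each pair a member $\beta_i$ which is orthogonal to both members of all earlier pairs. Indeed, these roots satisfy (S1) and (S2). For $\sigma=\sum m_i\beta_i$ one has
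$$(\sigma,\alpha_i)=m_id_i+\sum_{j<i}m_j(\beta_j,\alpha_i),$$
which is positive if the $m_i$ increase fast enough. We can treat each component separately.

A finite or affine diagram other than $A^{(1)}_{n-1}$ is a tree, and $(\alpha_i,\alpha_j)=-\max(d_i,d_j)$ for each of its edges. By~(\ref{split}), exactly one of the four products between two adjacent pairs is then non-zero. Order the vertices so that each has at most one earlier neighbour. The required choice is then possible.

Now let the component be $A^{(1)}_{n-1}$, $n\ge2$. If some member of a pair is orthogonal to all other pairs, put this pair last and order the remaining path as above. Otherwise every member has a non-zero product with exactly one root outside its pair, and this product is $-d_i$. This is the excluded base of affine $\fpsl(n|n)$.\qed

\medskip
If excluded components are present, then $R_J$ is the product of the denominators of the components of $\Pi_1$. The Corollary computes the factors which are not excluded. The denominator of affine $\fpsl(n|n)$ is that of affine $\fgl(n|n)$ divided by $\prod_{k\ge1}(1-q^k)^2$, where $q=e^{-\delta}$ and $\delta$ is the minimal imaginary root. It is therefore given by~\cite{GR}. So~(\ref{main}) is an explicit denominator identity whenever the split vertices span a subdiagram with components of finite or affine type.

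\subsection{Example}
Let $\Pi=\{\theta,\beta,\beta'\}$, where $\theta$ is even, $(\theta,\theta)=2$, $(\beta,\beta')=1$ and $(\theta,\beta')=-1$. For $(\theta,\beta)=-1$ this is affine $\fsl(2|1)$. Take instead $(\theta,\beta)=-2$. Then $\Pi^\sharp=\{\theta,\alpha\}$, where $\alpha=\beta+\beta'$, has the hyperbolic Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$.

Put $x:=e^{-\beta}$, $y:=e^{-\beta'}$, $z:=e^{-\theta}$ and $u:=xy$. For $\Lambda=0$ one has
$$R_J=\frac{1-u}{(1+x)(1+y)}=\frac1{1+x}+\frac1{1+y}-1 .$$
The powers of $g:=s_\alpha s_\theta$ represent $W/W_J$ and play the role of the affine translations. In terms of the Fibonacci numbers $F_k$, $k\in\ZZ$, with $F_0=0$ and $F_1=1$, one has
$$\begin{array}{l}
g^j\rho=\rho-F_{2j}(F_{2j}\theta+F_{2j+2}\alpha),\\
g^j\beta=\beta+F_{2j}(F_{2j+1}\theta+F_{2j+3}\alpha),\\
g^j\beta'=\beta'+F_{2j}(F_{2j-1}\theta+F_{2j+1}\alpha).
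\end{array}$$
Theorem~\ref{thm1} gives
\begin{multline*}
R=\sum_{j\in\ZZ}z^{F_{2j}^2}u^{F_{2j}F_{2j+2}}
\Bigl(\frac1{1+xz^{F_{2j}F_{2j+1}}u^{F_{2j}F_{2j+3}}}\\
+\frac1{1+yz^{F_{2j}F_{2j-1}}u^{F_{2j}F_{2j+1}}}-1\Bigr).
\end{multline*}
This identity determines all root multiplicities of $\fg$. Its expansion begins with
$$R=R_J-z(1-u^3)+z^2y(1-u^5)+O(z^3).$$
After division by $R_J$, the second and third terms are, up to sign, characters of $\fsl(2|1)$-modules of dimensions $12$ and $20$. They correspond to the generator $f_\theta$ and to the Serre relation $[f_\theta,[f_\theta,f_{\beta'}]]=0$.

\end{document}
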